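\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\title[Higher order approximations for reflected diffusions]{Higher order weak approximations for obliquely reflected diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{asm}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}{Example}

\newcommand{\E}{\mathrm{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\begin{abstract}
We study the projected and the symmetrized Euler schemes for a uniformly elliptic diffusion with oblique reflection in a smooth bounded domain. We prove that the weak error has an expansion to every order in powers of the square root of the time step. The expansion is uniform over long times and needs no compatibility condition on the test function. It extends to the invariant measures, and extrapolation raises the order of either scheme as far as desired. This answers a question of Bossy, Gobet and Talay. We compute the leading coefficients and show that the symmetrized scheme has, in general, a nonzero term of order $3/2$.
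\end{abstract}

\maketitle

\section{Introduction}

Monte Carlo methods for Neumann problems, and algorithms for sampling under constraints, rest on the simulation of the reflected stochastic differential equation
\begin{equation}\label{sde}
\mathrm{d}X_t=b(X_t)\dd t+\sigma(X_t)\dd W_t+\gamma(X_t)\dd\Lambda_t,\qquad X_0=x .
\end{equation}
Here $W$ is a $d_1$-dimensional Wiener process, $X$ stays in the closure of a domain $D\subset\R^d$, and $\gamma$ is an inward pointing vector field on $\Gamma:=\partial D$. The continuous nondecreasing process $\Lambda$ starts at zero and grows only while $X\in\Gamma$ (see \cite{LS}). The simplest approximations of \eqref{sde} take an Euler step of length $h$ and, if it ends outside $D$, return along $\gamma$. The \emph{projected} scheme returns to $\Gamma$, and the \emph{symmetrized} scheme returns to the mirror image of the endpoint.

This paper is about the error of these schemes in computing $\E f(X_t)$ and averages under the invariant measure. We prove that for smooth data the error can be expanded to any order in powers of $\sqrt h$, in every dimension and for every oblique field $\gamma$. Consequently a fixed linear combination of runs with different step sizes converges at any prescribed rate.

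Forming such combinations is the extrapolation method of Richardson \cite{Ri}. An error bound does not suffice to justify it: one has to know that an expansion exists and which powers occur in it. For diffusions in the whole space the expansion is due to Talay and Tubaro \cite{TT} (see also \cite{BT}) and contains only integer powers of $h$. We shall see that under reflection even the symmetrized scheme, which has order one, produces the power $h^{3/2}$. The weights used in the whole space therefore have to be changed.

Much is known about rates. Costantini, Pacchiarotti and Sartoretto \cite{CPS} showed that the projected scheme with normal reflection converges with every order below $1/2$, and that $1/2$ cannot be exceeded. Gobet \cite{Go} obtained order one for a half-space scheme with conormal reflection. Computable error representations for adaptive time stepping are given in \cite{BST}. The closest work is that of Bossy, Gobet and Talay \cite{BGT}. They proved that the symmetrized scheme has order one on bounded time intervals, for general $\gamma$ and for test functions satisfying two compatibility conditions on $\Gamma$. They left open whether the error has an expansion, even to first order, and how to treat the stationary problem. Error bounds for ergodic limits have since been obtained in \cite{CLP} and by Leimkuhler, Sharma and Tretyakov \cite{LST}, who also construct a second order method with modified steps near $\Gamma$. As for expansions with coefficients independent of $h$, the first term for one-dimensional reflected Brownian motion is found in \cite{AGP} and further terms for the mean in \cite{JvL}. The first term for stopped diffusions is found in \cite{GM}. To our knowledge the expansion asked for in \cite{BGT} has not been obtained before.

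For finite difference schemes, expansions are usually proved by defining the coefficients through a triangular system and estimating the remainder by stability \cite{MS,GK,Ha}. We use this device in Theorem \ref{thm:system}, and the Vandermonde weights of \cite{GK,Ha} in Theorem \ref{thm:acc}. Our system also contains boundary layers of width $\sqrt h$, as in the classical theory \cite{VL,BLP}; a formal layer analysis of a partially reflected Euler scheme appears in \cite{SSOH}. The main obstacle is that the boundary data of the higher coefficients are incompatible with their initial data, even when $f$ itself is compatible. We avoid it by introducing $f$ gradually, over about $h^{-1/8}$ steps, with a kernel whose moments vanish. Such kernels are used in the space variable in \cite{KTW}. A total variation estimate for consecutive steps of the scheme shows that the effect of this change can be made smaller than any given power of $h$.

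Section \ref{sec:main} defines the schemes and states the results. Theorem \ref{thm:exp} is the expansion, Theorem \ref{thm:coef} identifies its leading coefficients, and Theorem \ref{thm:acc} gives the accelerated rate. Section \ref{sec:aux} constructs the coefficients and proves the estimates that we need, and Section \ref{sec:proof} completes the proofs.

Our notation is as follows. We put $r^{\pm}:=\max(\pm r,0)$. The letter $\xi$ denotes a standard normal variable, $\varphi$ its density, and
\[
\ell_i(z):=\E\big((z+\xi)^-\big)^i,\qquad z\ge0,\ i\ge1 .
\]
The Riemann zeta function is $\zeta$. With $a:=\sigma\sigma^T$ we let
\[
L:=\tfrac12\sum_{i,j}a^{ij}D_iD_j+\sum_ib^iD_i .
\]
We write $L_x$ for this operator with its coefficients frozen at $x$, and $L^{[2]}U(x):=(L_x^2U)(x)$. The \emph{order} of the derivative $\partial_t^iD^\alpha$ is $2i+|\alpha|$. For an integer $m\ge0$, $|U|_{m,t}$ is the norm in the parabolic H\"older space of order $m+\frac12$ (see \cite{LSU}) on $[t-1,t]\times\bar D$ or on $[t-1,t]\times\Gamma$, as appropriate. It bounds the derivatives of order at most $m$, and an operator of order $i\le m$ with smooth coefficients is bounded from $|\cdot|_{m,t}$ to $|\cdot|_{m-i,t}$. The same notation serves for functions with values in a Banach space. Throughout, $h\in(0,1]$ and $\eps:=\sqrt h$. Constants $N$, and those implied by $O(\cdot)$, do not depend on $h$, on the time, or on the starting point.

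\section{Main results}\label{sec:main}

The following two assumptions are in force throughout the paper.

\begin{asm}\label{asm:coef}
The functions $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^{d\times d_1}$ are smooth and bounded, with bounded derivatives of all orders. The matrix $a$ is uniformly positive definite.
\end{asm}

\begin{asm}\label{asm:dom}
The set $D$ is open, bounded and connected, with $C^\infty$ boundary $\Gamma$ and inward unit normal $\nu$. The field $\gamma:\Gamma\to\R^d$ is smooth and $\gamma\cdot\nu>0$.
\end{asm}

Multiplying $\gamma$ by a positive function changes $\Lambda$ but not $X$. We use this freedom to normalize
\begin{equation}\label{norm}
\gamma\cdot\nu=(\nu^Ta\nu)^{1/2}\quad\text{on }\Gamma .
\end{equation}
Choose $r_0>0$ so small that $\Phi(y,r):=y+r\gamma(y)$ is a diffeomorphism of $\Gamma\times(-2r_0,2r_0)$ onto a neighborhood of $\Gamma$, with $\Phi(y,r)\in D$ exactly when $r>0$. We call $\Phi(\Gamma\times(-r_0,r_0))$ the \emph{collar}. Since $\nabla r=\nu/(\gamma\cdot\nu)$ on $\Gamma$, condition \eqref{norm} says that $\nabla r^Ta\nabla r=1$ there. By $\partial_r^lU$ we mean the function on $\Gamma$ obtained by differentiating $U\circ\Phi$ $l$ times in $r$ at $r=0$. In particular $\partial_rU=\gamma\cdot\nabla U$.

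Fix $\kappa\in[0,1]$ and put $\psi(r):=r^++\kappa r^-$. Let $\mathcal R:\R^d\to\bar D$ be any Borel map that is the identity on $\bar D$ and satisfies
\[
\mathcal R\,\Phi(y,r)=\Phi(y,\psi(r)),\qquad y\in\Gamma,\ |r|<r_0 .
\]
We consider the scheme
\begin{equation}\label{scheme}
X^h_{n+1}=\mathcal R\big(X^h_n+b(X^h_n)h+\sigma(X^h_n)(W_{(n+1)h}-W_{nh})\big),\qquad X^h_0=x .
\end{equation}
It is the projected scheme for $\kappa=0$ and the symmetrized scheme for $\kappa=1$.

By Doeblin's theorem, \eqref{sde} and \eqref{scheme} have unique invariant probability measures, $\mu$ and $\mu^h$ respectively. For a given test function $f$ we set $u(t,x):=\E f(X_t)$. Finally, for a function $v(t,y,z)$ we define
\[
[v]_h(t,x):=v(t,y,r/\sqrt h)\quad\text{if }x=\Phi(y,r),\ |r|<r_0,
\]
and $[v]_h:=0$ outside the collar. If $v$ is given only for $z\ge0$, then $[v]_h$ is defined for $x\in\bar D$.

\begin{thm}\label{thm:exp}
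Let $f\in C^\infty(\bar D)$. For $j\ge0$ there are smooth functions $u^{(j)}$ on $(0,\infty)\times\bar D$, continuous functions $v^{(j)}$ on $(0,\infty)\times\Gamma\times[0,\infty)$, and numbers $c_j$, all independent of $h$, with the following properties.
\begin{enumerate}
\item For every integer $k\ge0$ and every $t_0>0$ there is a constant $N$ such that
\begin{equation}\label{exp}
\Big|\E f(X^h_n)-\sum_{j=0}^kh^{j/2}\big(u^{(j)}+[v^{(j)}]_h\big)(nh,x)\Big|\le Nh^{(k+1)/2}
\end{equation}
whenever $x\in\bar D$ and $nh\ge t_0$.
\item We have $u^{(0)}=u$, $c_0=\mu(f)$ and $v^{(0)}=v^{(1)}=0$. If $\kappa=1$, then $u^{(1)}$, $c_1$ and $v^{(2)}$ also vanish.
\item There is $\lambda>0$ such that, for every $j$ and $t_0>0$,
\[
|u^{(j)}(t,x)-c_j|+e^{z/(j+1)}|v^{(j)}(t,y,z)|\le Ne^{-\lambda t},\qquad t\ge t_0 .
\]
\end{enumerate}
\end{thm}

No boundary condition is imposed on $f$, and there is no upper bound on $nh$. Integrating \eqref{exp} in $x$ against $\mu^h$ and letting $n\to\infty$ gives the stationary version.

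\begin{cor}\label{cor:inv}
For $f\in C^\infty(\bar D)$ and every $k\ge0$,
\[
\mu^h(f)=\mu(f)+\sum_{j=1}^kc_jh^{j/2}+O(h^{(k+1)/2}).
\]
\end{cor}

We next describe the leading coefficients. Define a finite measure on $\Gamma$ by $\mu_\Gamma(q):=\E\int_0^1q(X_s)\dd\Lambda_s$, where $X_0$ has law $\mu$. Let $\bar u$ be the smooth solution, unique up to a constant, of
\begin{equation}\label{poisson}
-L\bar u=f-\mu(f),\qquad \partial_r\bar u=0 .
\end{equation}

\begin{thm}\label{thm:coef}
There are numbers $\beta_\kappa$, depending only on $\kappa$, with $\beta_0=-\zeta(1/2)/\sqrt{2\pi}$ and $\beta_1=0$, for which the following holds.
\begin{enumerate}
\item We have $c_1=-\beta_\kappa\,\mu_\Gamma(\partial_r^2\bar u)$. If $\partial_rf=0$, then
\[
u^{(1)}(t,x)=-\beta_\kappa\,\E\int_0^t\partial_r^2u(t-s,X_s)\dd\Lambda_s .
\]
\item Let $\kappa=1$. Then $c_2=\frac12\mu(L^{[2]}\bar u)+\frac14\mu_\Gamma(\partial_r^3\bar u)$. If $\partial_rf=\partial_rLf=0$, then
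\[
u^{(2)}(t,x)=\frac12\E\int_0^t(L^{[2]}-L^2)u(t-s,X_s)\dd s+\frac14\E\int_0^t\partial_r^3u(t-s,X_s)\dd\Lambda_s .
\]
\end{enumerate}
\end{thm}

The two conditions on $f$ in the second part are those of \cite{BGT}. Thus the question raised there has the answer
\[
\E f(X^h_n)-\E f(X_{nh})=h\,u^{(2)}(nh,x)+O(h^{3/2}),
\]
uniformly in $x\in\bar D$ and $nh\ge t_0$. The coefficient is that of Talay and Tubaro plus a single boundary term.

We turn to extrapolation. Fix $k\ge1$. Let $I:=\{0,\dots,k\}$ if $\kappa<1$ and $I:=\{0,\dots,k\}\setminus\{1\}$ if $\kappa=1$. Define weights $\alpha_0,\dots,\alpha_{|I|-1}$ by
\begin{equation}\label{weights}
\sum_i\alpha_i2^{-ij/2}=\mathbf 1_{\{j=0\}},\qquad j\in I .
\end{equation}
This is a Vandermonde system with distinct nodes $2^{-j/2}$, so it has exactly one solution.

\begin{thm}\label{thm:acc}
Let $f\in C^\infty(\bar D)$, let $t_0>0$, and let $D_0\subset D$ be compact. For $x\in D_0\cup\Gamma$ and $nh\ge t_0$,
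\[
\Big|\sum_i\alpha_i\,\E f\big(X^{h/2^i}_{2^in}\big)-\E f(X_{nh})\Big|+\Big|\sum_i\alpha_i\,\mu^{h/2^i}(f)-\mu(f)\Big|\le Nh^{(k+1)/2}.
\]
\end{thm}

\begin{proof}
For $x\in D_0$ the terms $[v^{(j)}]_h$ in \eqref{exp} are smaller than any power of $h$. For $x\in\Gamma$ they equal $v^{(j)}(nh,x,0)$. In both cases \eqref{exp} becomes an expansion in the powers $h^{j/2}$, $j\in I$, whose coefficients depend only on the time $nh$ and on $x$. Apply it with the steps $h/2^i$ and sum with the weights $\alpha_i$. By \eqref{weights}, only $u(nh,x)$ and the remainders are left. Corollary \ref{cor:inv} treats the second term in the same way.
\end{proof}

\begin{rmk}
One may prefer to repeat a step that ends outside both $D$ and the collar. This changes the transition probabilities by $O(e^{-c/h})$ in total variation, for some $c>0$. The estimates below absorb such errors, so the results hold for this variant with the same coefficients.
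\end{rmk}

Two examples show that the half-integer powers do occur. The calculations are at the end of Section \ref{sec:proof}.

\begin{eg}\label{eg:langevin}
Let $p$ be a smooth positive probability density on $\bar D$. Take $\sigma$ to be the identity, $b=\frac12\nabla\log p$ on $\bar D$, $\gamma=\nu$ and $\kappa=0$. Then $\mu$ has density $p$, and for convex $D$ the scheme includes the projected Langevin algorithm of \cite{BEL}. Its bias is
\begin{equation}\label{langevin}
\mu^h(f)-\mu(f)=\beta_0\sqrt h\int_\Gamma(f-\mu(f))\,p\dd S+O(h).
\end{equation}
\end{eg}

\begin{eg}\label{eg:half}
Let $D=(0,1)$, $\sigma=1$ and $\kappa=1$, and let $b\ne0$ be constant. Then
\begin{equation}\label{third}
\partial_xu^{(3)}(t,0)=\frac{\zeta(3/2)}{(2\pi)^{3/2}}\,b\,\partial_x^3u(t,0),\qquad t>0 .
\end{equation}
Take $f(x)=e^{-bx}(\pi\cos\pi x+b\sin\pi x)$. This is a Neumann eigenfunction of $L$, so it satisfies the compatibility conditions of every order. As $f'''(0)=2\pi b(b^2+\pi^2)\ne0$, we have $u^{(3)}(t,x)\ne0$ for all small $x>0$. For $t=nh$ fixed,
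\[
2\E f(X^{h/2}_{2n})-\E f(X^h_n)-u(t,x)=(2^{-1/2}-1)\,u^{(3)}(t,x)\,h^{3/2}+O(h^2).
\]
The customary Romberg combination therefore has order exactly $3/2$ at these points.
\end{eg}

\section{Auxiliary Results}\label{sec:aux}

We start with the problem
\begin{equation}\label{pde}
\partial_tU-LU=F\quad\text{in }\bar D,\qquad\partial_rU=q\quad\text{on }\Gamma,
\end{equation}
and recall three classical facts.

\begin{itemize}
\item[(a)] On a bounded time interval, let $F$ and $q$ belong to the parabolic H\"older spaces of orders $m+\frac12$ and $m+\frac32$, and let the initial value be smooth and compatible with them. Then \eqref{pde} has a unique classical solution, and its norm of order $m+\frac52$ is bounded by a constant times the norms of the data \cite[Theorem IV.5.3]{LSU}. The data are compatible if $U(0)=0$ and $F,q$ extend by zero to $t<0$ within their classes, in which case $U$ does too. If $F=q=0$ and $U(0)=f$, compatibility means that $\partial_rL^if=0$ for $2i\le m+1$.
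\item[(b)] A solution with $F=q=0$ on $[t-2,t]$ satisfies $|U|_{m,t}\le N\sup_{[t-2,t]\times\bar D}|U|$ for every $m$ \cite[\S IV.10]{LSU}.
\item[(c)] The process $X$ satisfies Doeblin's condition (see \cite{Fr}). Hence there is $\lambda\in(0,1)$ with $|\E g(X_t)-\mu(g)|\le Ne^{-2\lambda t}\sup|g|$ for all bounded Borel $g$.
\end{itemize}

With this $\lambda$ we put $\|U\|_m:=\sup_{t\ge0}e^{\lambda t}|U|_{m,t}$. We call a function \emph{causal} if it vanishes for $t\le0$. We call it \emph{regular} if it is smooth for $t>0$ and, for each $t_0>0$, it and each of its derivatives are $O(e^{-\lambda t})$ on $t\ge t_0$.

\begin{lem}\label{lem:pde}
Let $F$ and $q$ be causal with $\|F\|_m+\|q\|_{m+1}<\infty$. The unique causal solution of \eqref{pde} is
\begin{equation}\label{rep}
U(t,x)=\E\int_0^tF(t-s,X_s)\dd s-\E\int_0^tq(t-s,X_s)\dd\Lambda_s .
\end{equation}
It satisfies $\|U-U(\infty)\|_{m+2}\le N(\|F\|_m+\|q\|_{m+1})$, where $U(\infty)$ is the constant
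\begin{equation}\label{limit}
U(\infty)=\int_0^\infty\big(\mu(F(t))-\mu_\Gamma(q(t))\big)\dd t .
\end{equation}
If $F$ and $q$ are regular, so is $U-U(\infty)$.
\end{lem}

\begin{proof}
Existence and uniqueness follow from (a), and \eqref{rep} from It\^o's formula. Assume that $\|F\|_m+\|q\|_{m+1}=1$. Take a smooth partition of unity $\chi_i=\chi_0(\cdot-i)$, $i\ge0$, on $[0,\infty)$, with $\chi_i$ supported in $(i-1,i+1)$. Let $U_i$ be the causal solution with data $\chi_iF$, $\chi_iq$, and set $d_i:=\mu(U_i(i+1))$. By (a),
\[
|d_i|+|U_i|_{m+2,t}\le Ne^{-\lambda i},\qquad t\le i+3 .
\]
For $t\ge i+1$ we have $U_i(t,x)=\E U_i(i+1,X_{t-i-1})$, so (b) and (c) give
\[
|U_i-d_i|_{m+2,t}\le Ne^{-\lambda i-2\lambda(t-i)},\qquad t\ge i+3 .
\]
Summing over $i$ proves the estimate, with $U(\infty)=\sum_id_i$. It\^o's formula for the stationary process gives
\begin{equation}\label{green}
\mu(Lg)+\mu_\Gamma(\partial_rg)=0,\qquad g\in C^2(\bar D).
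\end{equation}
Hence $\partial_t\mu(U)=\mu(F)-\mu_\Gamma(q)$, which proves \eqref{limit}.

For the last claim, let $\chi(t)$ be smooth, zero near $(-\infty,0]$ and one on $[t_0,\infty)$. Then $\chi U$ solves \eqref{pde} with data $\chi F+\chi'U$ and $\chi q$. By the estimate just proved, $U$ gains two orders of smoothness on $t>0$, with decay $e^{-\lambda t}$ of $U-U(\infty)$ in the new norm. This can be repeated indefinitely.
\end{proof}

On the scale $\eps$ near $\Gamma$, the coordinate $r$ of the scheme behaves like the Markov chain on $[0,\infty)$ with transition operator
\[
Qv(z):=\E v(\psi(z+\xi)).
\]
For $0<\theta\le1$, let $\mathcal E_\theta$ be the Banach space of continuous functions on $[0,\infty)$ with finite norm $\sup_ze^{\theta z}|v(z)|$.

\begin{lem}\label{lem:half}
The map
\[
\mathcal T(v,c):=v-Qv-c(1+\kappa)\ell_1
\]
is an isomorphism of $\mathcal E_\theta\times\R$ onto $\mathcal E_\theta$. If $\kappa=1$ and $\mathcal T(v,c)=G$, then
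\begin{equation}\label{solv}
c=-2\int_0^\infty G(z)\dd z .
\end{equation}
\end{lem}

\begin{proof}
The map is bounded because $\psi(w)\ge w$. To prove injectivity, note that $Q$ sends the function $z$ to $z+(1+\kappa)\ell_1$. Thus $\mathcal T(v,c)=0$ means that $H(z):=v(z)+cz$ satisfies $QH=H$. One of $H$ and $-H$ attains its minimum. Since $Q(z,\cdot)$ charges every open interval, $H$ is constant, and this forces $c=0$ and $v=0$.

Let $\kappa=1$. On even extensions to $\R$, the operator $Q$ is convolution with $\varphi$. So $v-Qv$ has integral zero, and \eqref{solv} follows from $\int_0^\infty\ell_1\dd z=\frac14$. Given $G\in\mathcal E_\theta$, define $c$ by \eqref{solv} and let $g$ be the even extension of $G+2c\ell_1$. It has integral zero. Hence
\[
g_2(z):=\int_z^\infty(w-z)g(w)\dd w
\]
is even, is $O(e^{-\theta|z|})$, and satisfies $g_2''=g$. The function $s^2/(e^{s^2/2}-1)$ is holomorphic for $|\operatorname{Im}s|<\sqrt{2\pi}$ and has Gaussian decay on $|\operatorname{Im}s|\le2$. It is therefore the Fourier transform of an even function $\omega=O(e^{-2|z|})$. Then $v:=g-\omega*g_2$ is even and $O(e^{-\theta|z|})$, and $\hat v=\hat g/(1-e^{-s^2/2})$. This means that $\mathcal T(v,c)=G$, so $\mathcal T$ is an isomorphism for $\kappa=1$.

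For general $\kappa$, the map $\mathcal T$ differs from this isomorphism by an operator of rank one and by the operator
\[
v\mapsto\int_0^\infty\big(v(w)-v(\kappa w)\big)\varphi(\cdot+w)\dd w .
\]
For $v$ in the unit ball, this function and its derivative are bounded by $Ne^{-z^2/4}$. The operator is thus compact, by the Arzel\`a--Ascoli theorem. Hence $\mathcal T$ has Fredholm index zero, and being injective it is an isomorphism.
\end{proof}

We now expand a single step. For $x\in\bar D$ put $Y:=x+b(x)h+\sigma(x)W_h$. Since $\psi$ has a kink, in the variable $r$ we expand the density of $Y$ and leave the integrand alone.

\begin{lem}\label{lem:step}
There are operators
\[
\mathcal K_iF(t,y,z)=\int_\R\varphi(w-z)\,K_i(z,w)F(t,y,w)\dd w,\qquad i\ge0,
\]
with the following properties. Each $K_i(z,w)$ is a differential operator in $(t,y)$ of order at most $i$, whose coefficients are polynomial in $(z,w)$, smooth in $y$ and independent of $t$, and $K_0=1$. Let $m\ge1$ and $0<\theta\le1$. If $F$ and its derivatives in $(t,y)$ of order at most $m+1$ are continuous and bounded by $e^{-\theta w}$ on $[t-1,t]\times\Gamma\times\R$, then
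\[
\Big|\E[F]_h(t-h,Y)-\sum_{i=0}^{m-1}\eps^i[\mathcal K_iF]_h(t,x)\Big|\le N\eps^m,\qquad x\in\bar D,
\]
with $N$ independent of $F$.
\end{lem}

\begin{proof}
We have $|[F]_h|\le e^{r_0/\eps}$, while $|Y-x|$ exceeds a fixed positive number with probability at most $Ne^{-c/\eps^2}$. So we may restrict $Y$ to any fixed small neighborhood of $x$. Unless $x=\Phi(y,r)$ with $r\le r_0/2$, every term in the assertion is then exponentially small in $1/\eps$.

Let $x=\Phi(y,r)$ with $r=\eps z\le r_0/2$. Work in one of finitely many charts of $\Gamma$, with $y$ in a fixed compact part of the chart, and regard $\mathbf y:=(y,r)$ as a point of $\R^d$. Write $Y=\Phi(\mathbf y+\eps\eta)$, where $\eta=(\eta',\eta_d)$ and $\eps|\eta|\le r_1$ for a small fixed $r_1$. If $\varphi_a$ denotes the centered normal density with covariance $a$, the density of $\eta$ on this set is
\[
\mathfrak p(y,r,\eps,\eta)=\varphi_{a(x)}\Big(\int_0^1\Phi'(\mathbf y+s\eps\eta)\eta\dd s-\eps b(x)\Big)\,\big|\det\Phi'(\mathbf y+\eps\eta)\big| .
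\]
For small $r_1$ the integral has length at least a constant multiple of $|\eta|$. Hence every derivative of $\mathfrak p$ in $(r,\eps)$ is bounded by $Ne^{-c|\eta|^2}$. Taylor's formula at $(r,\eps)=(0,0)$ gives
\[
\mathfrak p(y,\eps z,\eps,\eta)=\varphi_{\tilde a(y)}(\eta)\sum_{i<m}\eps^i\pi_i(y,z,\eta)+O\big(\eps^m(1+z)^me^{-c|\eta|^2}\big).
\]
Here $\pi_i$ is a polynomial in $(z,\eta)$ with coefficients smooth in $y$, $\pi_0=1$, and $\tilde a=(\Phi')^{-1}a(\Phi')^{-T}$ at $(y,0)$. By \eqref{norm}, $\tilde a^{dd}=1$.

Next let $w=z+\eta_d$. Expanding first in time and then in space,
\begin{multline*}
F(t-\eps^2,y+\eps\eta',w)=\sum_{2i+|\alpha|<m}\frac{(-\eps^2)^i(\eps\eta')^\alpha}{i!\,\alpha!}\,\partial_t^iD_y^\alpha F(t,y,w)\\
+O\big(\eps^m(1+|\eta|)^me^{-\theta w}\big).
\end{multline*}
Multiply the two expansions and integrate in $\eta$. The remainders, and the products of degree at least $m$ in $\eps$, contribute at most $N\eps^m(1+z)^me^{-\theta z}\le N\eps^m$. The remaining integrals may be extended to all $\eta\in\R^d$ with an error of the same size. Under $\varphi_{\tilde a(y)}$, the variable $\eta_d$ is standard normal and the conditional moments of $\eta'$ are polynomials in $\eta_d$. Integrating out $\eta'$ therefore produces operators of the stated form. A partition of unity in $y$ combines the expansions from the different charts.
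\end{proof}

Let $Pg(x):=\E g(\mathcal RY)$ be the transition operator of \eqref{scheme}. It is a contraction in the supremum norm. We set
\[
\mathcal HU(t,\cdot):=U(t,\cdot)-PU(t-h,\cdot).
\]
For $i\ge1$ define
\begin{gather*}
A_{2i}U(t,x):=-\frac1{i!}\big((L_x-\partial_t)^iU\big)(t,x),\qquad A_{2i+1}:=0,\\
B_iU:=\sum_{l=1}^i\mathcal K_{i-l}\Big(\frac{w^l-\psi(w)^l}{l!}\,\partial_r^lU\Big),\qquad C_iv:=-\mathcal K_i\big(v(t,y,\psi(w))\big),
\end{gather*}
and let $C_0v:=v-Qv$. Then
\begin{equation}\label{principal}
A_2=\partial_t-L,\qquad B_1U+C_0v=\mathcal T(v,\partial_rU).
\end{equation}
Each of $A_i$, $B_i$, $C_i$ has order at most $i$ and commutes with time shifts, and $A_i$ and $B_i$ annihilate constants. As $w^l-\psi(w)^l$ vanishes for $w\ge0$, the function $B_iU$ has Gaussian decay in $z$. The coefficients of $C_i$ grow polynomially in $z$, so $C_i$ takes $\mathcal E_\theta$-valued functions to $\mathcal E_{\theta'}$-valued functions for any $\theta'<\theta$.

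\begin{lem}\label{lem:cons}
Let $m\ge1$. For $U$ on $[t-1,t]\times\bar D$ and $\mathcal E_\theta$-valued $v$ on $[t-1,t]\times\Gamma$ we have, at time $t$ and uniformly on $\bar D$,
\begin{align*}
\mathcal HU&=\sum_{i=2}^{m-1}\eps^iA_iU+\sum_{i=1}^{m-1}\eps^i[B_iU]_h+O\big(\eps^m|U|_{m+1,t}\big),\\
\mathcal H[v]_h&=\sum_{i=0}^{m-1}\eps^i[C_iv]_h+O\big(\eps^m|v|_{m+1,t}\big).
\end{align*}
\end{lem}

\begin{proof}
Extend $U$ to $[t-1,t]\times\R^d$ with comparable norm. The point $(t-h,Y)$ is the position at time $h$ of the process with constant coefficient generator $L_x-\partial_t$, started at $(t,x)$. Taylor's formula therefore gives
\[
U(t,x)-\E U(t-h,Y)=\sum_{i=2}^{m-1}\eps^iA_iU(t,x)+O\big(\eps^m|U|_{m+1,t}\big).
\]
Put $F_l:=(w^l-\psi(w)^l)\,\partial_r^lU/l!$. By Taylor's formula in $r$ and the homogeneity of $\psi$, for all $x'\in\R^d$ and $s\in[t-1,t]$,
\[
\Big|U(s,x')-U(s,\mathcal Rx')-\sum_{l=1}^{m-1}\eps^l[F_l]_h(s,x')\Big|\le N|U|_{m,t}\operatorname{dist}(x',\bar D)^m .
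\]
Indeed, the left side vanishes on $\bar D$, and the distance is bounded below at the other points outside the collar. Take $s=t-h$ and $x'=Y$, and note that $\E|Y-x|^m\le N\eps^m$. The first formula now follows from Lemma \ref{lem:step}, applied to $F_l$ with $m-l$ in place of $m$.

For the second formula put $F(t,y,w):=v(t,y,\psi(w))$. Then $[v]_h(s,\mathcal RY)=[F]_h(s,Y)$ unless $Y$ lies outside both $\bar D$ and the collar, an event of probability $O(\eps^m)$. Since $\psi(w)\ge w$, Lemma \ref{lem:step} applies to $F$.
\end{proof}

Given a causal source $g$, consider the following system for causal functions $u_j$ and $v_{j+1}$, $j\ge0$, where $v_{j+1}$ takes values in $\mathcal E_{1/(j+1)}$:
\begin{equation}\label{system}
\begin{aligned}
(\partial_t-L)u_j&=F_j:=\mathbf 1_{\{j=0\}}\,g-\sum_{l=0}^{j-1}A_{j+2-l}u_l,\\
\mathcal T(v_{j+1},\partial_ru_j)&=G_j:=-\sum_{l=0}^{j-1}\big(B_{j+1-l}u_l+C_{j-l}v_{l+1}\big).
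\end{aligned}
\end{equation}
It will be important that each power of $\eps$ in the next estimate costs exactly one order of smoothness of $g$.

\begin{thm}\label{thm:system}
Let $k\ge1$ and let $g$ be causal with $\|g\|_{k+1}<\infty$. Then \eqref{system} has a unique solution for $0\le j\le k$, and
\begin{equation}\label{sysest}
\|u_j-u_j(\infty)\|_{k+3-j}+\|v_{j+1}\|_{k+2-j}\le N\|g\|_{k+1}.
\end{equation}
If $g$ is regular, so are $u_j-u_j(\infty)$ and $v_{j+1}$. Moreover, for all $n\ge1$,
\begin{equation}\label{source}
\sup_{\bar D}\Big|h\sum_{i=1}^nP^{n-i}g(ih)-\sum_{j=0}^k\big(\eps^ju_j+\eps^{j+1}[v_{j+1}]_h\big)(nh)\Big|\le N\eps^k\|g\|_{k+1}.
\end{equation}
The constants do not depend on $g$.
\end{thm}

\begin{proof}
Suppose that the system has been solved, with \eqref{sysest}, for all indices $l<j$. Counting the orders of the operators, we find
\[
\|F_j\|_{k+1-j}+\|G_j\|_{k+2-j}\le N\|g\|_{k+1},
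\]
where $G_j$ takes values in $\mathcal E_{1/(j+1)}$. By Lemma \ref{lem:half}, the second equation is equivalent to $(v_{j+1},\partial_ru_j)=\mathcal T^{-1}G_j$. The bounded operator $\mathcal T^{-1}$ does not depend on $(t,y)$, so it preserves the bound on $G_j$. This determines $v_{j+1}$ and the boundary data of $u_j$. Lemma \ref{lem:pde} then yields $u_j$ and \eqref{sysest}. Regularity passes through the same induction.

Let $\mathcal U$ denote the second sum in \eqref{source}, as a function of $(t,x)$. Apply Lemma \ref{lem:cons} to $u_j-u_j(\infty)$ with $m=k+2-j$, and to $v_{j+1}$ with $m=k+1-j$. The subtracted constants play no role, as $\mathcal H$, $A_i$ and $B_i$ annihilate them. Collecting powers of $\eps$ and using \eqref{principal} and \eqref{sysest}, we obtain
\begin{align*}
\mathcal H\mathcal U-hg&=\sum_{j=0}^{k-1}\eps^{j+2}\big((\partial_t-L)u_j-F_j\big)+\sum_{j=0}^k\eps^{j+1}\big[\mathcal T(v_{j+1},\partial_ru_j)-G_j\big]_h\\
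&\quad+O\big(\eps^{k+2}e^{-\lambda t}\|g\|_{k+1}\big).
\end{align*}
Both sums vanish by \eqref{system}. Since $\mathcal U(0)=0$, we have
\[
\mathcal U(nh)=\sum_{i=1}^nP^{n-i}\mathcal H\mathcal U(ih).
\]
Now \eqref{source} follows, because $P$ is a contraction and $\sum_{i\ge1}e^{-\lambda ih}\le(\lambda h)^{-1}$.
\end{proof}

The last lemma says that the law of the scheme varies slowly with $n$. We write $\|\cdot\|$ for the norm of an operator on the bounded Borel functions on $\bar D$.

\begin{lem}\label{lem:time}
For every integer $m\ge1$ and every $t_0>0$,
\[
\|(P-1)^mP^n\|\le Nh^{m/4},\qquad nh\ge t_0 .
\]
\end{lem}

\begin{proof}
We may assume that $h$ is small. With $n':=\lfloor n/m\rfloor$ the operator equals $((P-1)P^{n'})^mP^{n-mn'}$, so it suffices to treat $m=1$. Put $K:=\lceil h^{-1/4}\rceil$ and
\[
D_h:=\{x\in D:\operatorname{dist}(x,\Gamma)\ge K\eps\}.
\]

First let $x\in D_h$. Let $\bar X$ be the Euler scheme without reflection, and let $Z_i:=x+b(x)ih+\sigma(x)W_{ih}$. The relative entropy of the normal law $\mathcal N(hb(x),ha(x))$ with respect to $\mathcal N(hb(x'),ha(x'))$ is at most $N|x-x'|^2$. By the chain rule, the relative entropy of $(Z_i)_{i\le K+1}$ with respect to $(\bar X_i)_{i\le K+1}$ is at most
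\[
N\sum_{i\le K}\E|Z_i-x|^2\le NK^2h .
\]
By Pinsker's inequality these two laws are within $NK\eps$ in total variation. By Doob's inequality, $\max_{i\le K+1}|Z_i-x|>K\eps$ has probability at most $N/K$. Since $X^h=\bar X$ until $\bar X$ leaves $\bar D$, the laws of $(X^h_i)_{i\le K+1}$ and $(Z_i)_{i\le K+1}$ are within $N(K\eps+1/K)$. Pinsker's inequality also shows that the normal laws of $Z_K$ and $Z_{K+1}$ are within $N/K$. Hence, for $|g|\le1$,
\begin{equation}\label{inner}
|(P^{i+1}-P^i)g(x)|=|(P^{K+1}-P^K)P^{i-K}g(x)|\le Nh^{1/4},\qquad x\in D_h,\ i\ge K .
\end{equation}

Next we bound $\tau:=\min\{i\ge0:X^h_i\in D_h\}$. Let $R$ be a constant multiple of $K\eps$, chosen so that $r\le R/2$ on $\bar D\setminus D_h$. Define $V$ on $\bar D$ by $V:=\min(r,R)^2$ in the collar and $V:=R^2$ elsewhere. Let $x\in\bar D\setminus D_h$. The event $|Y-x|>K^{1/2}\eps$ has probability smaller than any power of $h$. Off this event,
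\[
V(\mathcal RY)\ge(r(Y)^+)^2,\qquad r(Y)=r(x)+\Delta+O(h+|W_h|^2),
\]
where $\Delta:=\nabla r(x)^T\sigma(x)W_h$ is centered normal with variance $h(1+O(R))$. Since $r(x)\ge0$,
\[
\E\big((r(x)+\Delta)^+\big)^2\ge r(x)^2+\E\Delta^2-\E(\Delta^-)^2=r(x)^2+\tfrac12\E\Delta^2 .
\]
It follows that $PV(x)-V(x)\ge h(\frac12-NR)\ge h/4$. Optional stopping gives $\E\tau\le4R^2/h\le NK^2$ for every starting point.

Finally, the strong Markov property at $\tau$, inequality \eqref{inner} and Markov's inequality yield
\[
|(P^{n+1}-P^n)g(x)|\le Nh^{1/4}+2\,\mathrm P(\tau>n-K)\le Nh^{1/4}+NK^2h/t_0
\]
for all $x\in\bar D$ and $|g|\le1$. As $K^2h\le4h^{1/2}$, the lemma follows.
\end{proof}

\section{Proof of Main Results}\label{sec:proof}

We write $u_j\langle g\rangle$, $v_j\langle g\rangle$ for the solution of \eqref{system} with source $g$, and $*$ for convolution in time. The system is linear, uniquely solvable and invariant under time shifts. Hence convolving $g$ with a causal kernel $\rho$ such that $\int e^{\lambda t}|\rho(t)|\dd t<\infty$ convolves the solution with $\rho$.

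\begin{proof}[Proof of Theorem \ref{thm:exp}]
We first define the coefficients, which should be thought of as the solution of \eqref{system} for the source $\delta_0(t)f(x)$. Let
\[
e_M(t):=\mathbf 1_{\{t>0\}}\,t^Me^{-t}/M!\,,
\]
so that $(1+\partial_t)^{M+1}e_M=\delta_0$ and $e_{M+1}=e_0*e_M$. The source $e_Mf$ is regular, and $\|e_Mf\|_{k+1}<\infty$ for $M\ge k+1$. For $t>0$ and $M\ge j+2$ set
\begin{equation}\label{def}
u^{(j)}:=(1+\partial_t)^{M+1}u_j\langle e_Mf\rangle,\qquad v^{(j+1)}:=(1+\partial_t)^{M+1}v_{j+1}\langle e_Mf\rangle,
\end{equation}
and put $v^{(0)}:=0$. These functions do not depend on $M$, because $1+\partial_t$ undoes convolution with $e_0$. Let $c_j:=u_j\langle e_Mf\rangle(\infty)$. By Theorem \ref{thm:system}, $u^{(j)}-c_j$ and $v^{(j)}$ are regular, which proves (3). For $t>0$ the functions \eqref{def} satisfy the equations \eqref{system} with $g=0$.

We next prove (2). For any source, $G_0=0$, so $v_1=0$ and $\partial_ru_0=0$. By \eqref{rep}, $u_0\langle e_Mf\rangle=e_M*u$, where $u$ is extended by zero to $t<0$. Thus $u^{(0)}=u$, and $c_0=\mu(f)$ by \eqref{limit}. As $\partial_ru_0$ vanishes identically, the term with $l=1$ in $B_iu_0$ is zero for every $i$. In particular
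\begin{equation}\label{first}
F_1=0,\qquad G_1=-\tfrac12(1-\kappa^2)\,\ell_2\,\partial_r^2u_0 .
\end{equation}
For $\kappa=1$ this gives $u_1=0$ and $v_2=0$, and (2) is proved.

It remains to prove (1). We may assume that $h$ is small, since all terms in \eqref{exp} are bounded. Put $m:=4(k+1)$ and $k':=8(k+5)$. Choose $\rho\in C_c^\infty(0,1)$ with
\[
\int\rho(s)\dd s=1,\qquad\int s^i\rho(s)\dd s=0\quad(1\le i<m),
\]
and set
\[
J:=\lceil h^{-1/8}\rceil,\qquad\delta:=Jh,\qquad\rho_\delta(t):=\delta^{-1}\rho(t/\delta),\qquad g:=\rho_\delta f .
\]
For small $h$ we have $\delta\le\min(1,t_0/2)$. By scaling, $\|g\|_{k'+1}\le N\delta^{-2-k'/2}$, so that
\[
\eps^{k'}\|g\|_{k'+1}\le N\delta^{-2}J^{-k'/2}\le Nh^{k'/16-2}=Nh^{(k+1)/2}.
\]
Thus \eqref{source}, with $k'$ in place of $k$, gives for $t=nh\ge t_0$
\begin{equation}\label{smoothed}
\frac1J\sum_{i=0}^J\rho\Big(\frac iJ\Big)P^{n-i}f=\sum_{j=0}^{k'}\big(\eps^ju_j\langle g\rangle+\eps^{j+1}[v_{j+1}\langle g\rangle]_h\big)(t)+O(h^{(k+1)/2}).
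\end{equation}
We remove the smoothing from each side.

On the right, $g=((1+\partial_t)^{M+1}\rho_\delta)*(e_Mf)$. Integrating by parts and using \eqref{def}, we get
\begin{equation}\label{conv}
u_j\langle g\rangle(t)=\int_0^1\rho(s)\,u^{(j)}(t-\delta s)\dd s,\qquad t>\delta .
\end{equation}
By regularity and the moment conditions, this equals $u^{(j)}(t)+O(\delta^m)$, uniformly in $t\ge t_0$. The same holds for $v_{j+1}\langle g\rangle$. Now $\delta^m\le Nh^{(k+1)/2}$, and the terms that carry a power of $\eps$ above $k$ are $O(h^{(k+1)/2})$ by (3). So the right side of \eqref{smoothed} differs from the sum in \eqref{exp} by $O(h^{(k+1)/2})$.

On the left we use Newton's formula for integers $0\le s\le J$,
\[
P^s=\sum_{l=0}^{m-1}\binom sl(P-1)^l+\sum_{l=0}^{s-m}\binom{s-1-l}{m-1}P^l(P-1)^m .
\]
The coefficients in the second sum add up to $\binom sm\le J^m$. Apply the formula to $P^{n-J}f$ with $s=J-i$. As $(n-J)h\ge t_0/2$ and $Jh^{1/4}\le2h^{1/8}$, Lemma \ref{lem:time} shows that
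\[
P^{n-i}f(x)=\Pi(i/J)+O(h^{m/8}),\qquad0\le i\le J .
\]
Here $\Pi$ is a polynomial of degree less than $m$, with coefficients bounded independently of $x$, $n$ and $h$. Since $\rho\Pi\in C_c^\infty(0,1)$, the Euler--Maclaurin formula gives
\[
\frac1J\sum_{i=0}^J(\rho\Pi)\Big(\frac iJ\Big)=\int_0^1\rho\Pi\dd s+O(J^{-m})=\Pi(0)+O(h^{m/8}).
\]
Hence the left side of \eqref{smoothed} is $P^nf(x)+O(h^{m/8})$. As $P^nf(x)=\E f(X^h_n)$ and $m/8=(k+1)/2$, this proves \eqref{exp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coef}]
Define $(v_*,\beta_\kappa):=\mathcal T^{-1}(-\frac12(1-\kappa^2)\ell_2)$. Clearly $\beta_1=0$. For $\kappa=0$, extend $v_*$ to $w<0$ by
\[
v_*(w):=v_*(0)-\beta_0w-w^2/2 .
\]
The equation for $v_*$ then reads $\E v_*(z+\xi)=v_*(z)$ for $z\ge0$. Let $S$ be the standard Gaussian random walk started at zero, and let $\tau:=\min\{i\ge1:S_i\le0\}$. The martingale $v_*(S_{i\wedge\tau})$ is dominated by the integrable variable $N(1+S_\tau^2)$, so $\E v_*(S_\tau)=v_*(0)$. That is,
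\[
\beta_0=\frac{\E S_\tau^2}{2\,\E|S_\tau|}.
\]
This ratio of ladder height moments is known to equal $-\zeta(1/2)/\sqrt{2\pi}$ (see \cite{CP}).

By \eqref{first}, for any source $g$,
\begin{equation}\label{u1}
(\partial_t-L)u_1=0,\qquad\partial_ru_1=\beta_\kappa\,\partial_r^2u_0 .
\end{equation}
If $\kappa=1$, the terms with even $l$ in $B_i$ vanish and $u_1=v_1=v_2=0$. Hence $G_2=-B_3u_0=\frac13\ell_3\,\partial_r^3u_0$. Using \eqref{solv} and $\int_0^\infty\ell_3\dd z=\frac38$, we find
\begin{equation}\label{u2}
\begin{aligned}
(\partial_t-L)u_2&=\tfrac12\big(L^{[2]}-2\partial_tL+\partial_t^2\big)u_0=\tfrac12(L^{[2]}-L^2)u_0+\tfrac12(\partial_t-L)g,\\
\partial_ru_2&=-\tfrac14\,\partial_r^3u_0 .
\end{aligned}
\end{equation}

For the stationary coefficients take $g=\rho f$, with $\rho\in C_c^\infty(0,1)$ of integral one. Formula \eqref{conv} holds with $\delta=1$, so $u_j(\infty)=c_j$. The function $\bar u:=\int_0^\infty(u_0-\mu(f))\dd t$ is smooth, and integrating the equation for $u_0$ in time shows that it solves \eqref{poisson}. By (c), any two solutions of \eqref{poisson} differ by a constant. Now apply \eqref{limit} to \eqref{u1} and to the first form of \eqref{u2}. The terms with time derivatives integrate to zero, and we obtain the stated values of $c_1$ and $c_2$.

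For the other two formulas take $g=e_Mf$, so that $u_0=e_M*u$. By (a), the function $u$ has continuous derivatives of order two up to $t=0$ if $\partial_rf=0$, and of order four if also $\partial_rLf=0$. Spatial derivatives of these orders may therefore be taken under the convolution. Apply \eqref{rep} to $u_1$, and to $u_2-g/2$, noting that $\partial_rg=0$. By Fubini's theorem, these two functions are the convolutions of $e_M$ with the expressions in the theorem, which are continuous in $t$. Applying $(1+\partial_t)^{M+1}$, which annihilates $g$ for $t>0$, completes the proof.
\end{proof}

It remains to verify the examples. In Example \ref{eg:langevin} we have $2Lg=p^{-1}\operatorname{div}(p\nabla g)$, so \eqref{green} gives $\mathrm d\mu_\Gamma=\frac12p\dd S$. Since $\partial_r\bar u=0$, on $\Gamma$ we have
\[
-2(f-\mu(f))=2L\bar u=\partial_r^2\bar u+p^{-1}\operatorname{div}_\Gamma(p\nabla_\Gamma\bar u).
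\]
The last term integrates to zero against $p\dd S$. Thus $\mu_\Gamma(\partial_r^2\bar u)=-\int_\Gamma(f-\mu(f))p\dd S$, and \eqref{langevin} follows from Corollary \ref{cor:inv} and Theorem \ref{thm:coef}.

In Example \ref{eg:half} we work at the endpoint $0$, where $r=x$, and apply \eqref{system} to the functions \eqref{def} at a time $t>0$. Put $\vartheta:=\partial_x^3u(t,0)$. The calculation leading to \eqref{u2} gives $\partial_ru^{(2)}=-\vartheta/4$ and $v^{(3)}=\vartheta v$, where $v\in\mathcal E_1$ solves
\begin{equation}\label{profile}
v-Qv=\tfrac13\ell_3-\tfrac12\ell_1 .
\end{equation}
Consequently $G_3=-(B_4u+B_2u^{(2)}+C_1v^{(3)})=\vartheta\,\mathcal K_1F$, with
\[
F(w):=\tfrac13(w^-)^3-\tfrac12w^-+v(|w|).
\]
The density in the proof of Lemma \ref{lem:step} is now $\varphi(\eta-\eps b)$. So $K_1=b(w-z)$ and $\mathcal K_1F=b(\varphi*F)'$. By \eqref{solv}, and by \eqref{profile} at $z=0$,
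\[
\partial_xu^{(3)}(t,0)=2b\vartheta\,\E F(\xi)=2b\vartheta\,v(0).
\]
To find $v(0)$, extend $v$, $\ell_1$ and $\ell_3$ evenly to $\R$. In the sense of distributions, $\ell_1''=\varphi-\delta_0$ and $\ell_3''=6\ell_1-3\delta_0$. Taking Fourier transforms in \eqref{profile} and using the partial fraction expansion of $\coth$, we get
\[
\hat v(s)=\frac1{s^2}\Big(\frac1{1-e^{-s^2/2}}-\frac2{s^2}-\frac12\Big)=\sum_{n=1}^\infty\frac4{s^4+16\pi^2n^2}.
\]
Therefore $v(0)=\frac1{2\pi}\int_\R\hat v(s)\dd s=\frac12\zeta(3/2)(2\pi)^{-3/2}$, which proves \eqref{third}.

\begin{thebibliography}{99}

\bibitem{AGP} S.~Asmussen, P.~Glynn and J.~Pitman, \emph{Discretization error in simulation of one-dimensional reflecting Brownian motion}, Ann. Appl. Probab. \textbf{5} (1995), 875--896.

\bibitem{BT} V.~Bally and D.~Talay, \emph{The law of the Euler scheme for stochastic differential equations I}, Probab. Theory Related Fields \textbf{104} (1996), 43--60.

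\bibitem{BST} C.~Bayer, A.~Szepessy and R.~Tempone, \emph{Adaptive weak approximation of reflected and stopped diffusions}, Monte Carlo Methods Appl. \textbf{16} (2010), 1--67.

\bibitem{BLP} A.~Bensoussan, J.-L.~Lions and G.~Papanicolaou, \emph{Boundary layers and homogenization of transport processes}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 53--157.

\bibitem{BGT} M.~Bossy, E.~Gobet and D.~Talay, \emph{A symmetrized Euler scheme for an efficient approximation of reflected diffusions}, J. Appl. Probab. \textbf{41} (2004), 877--889.

\bibitem{BEL} S.~Bubeck, R.~Eldan and J.~Lehec, \emph{Sampling from a log-concave distribution with projected Langevin Monte Carlo}, Discrete Comput. Geom. \textbf{59} (2018), 757--783.

\bibitem{CLP} P.~Cattiaux, J.~R.~Le\'on and C.~Prieur, \emph{Invariant density estimation for a reflected diffusion using an Euler scheme}, Monte Carlo Methods Appl. \textbf{23} (2017), 71--88.

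\bibitem{CP} J.~T.~Chang and Y.~Peres, \emph{Ladder heights, Gaussian random walks and the Riemann zeta function}, Ann. Probab. \textbf{25} (1997), 787--802.

\bibitem{CPS} C.~Costantini, B.~Pacchiarotti and F.~Sartoretto, \emph{Numerical approximation for functionals of reflecting diffusion processes}, SIAM J. Appl. Math. \textbf{58} (1998), 73--102.

\bibitem{Fr} M.~Freidlin, \emph{Functional Integration and Partial Differential Equations}, Princeton University Press, 1985.

\bibitem{Go} E.~Gobet, \emph{Euler schemes and half-space approximation for the simulation of diffusion in a domain}, ESAIM Probab. Stat. \textbf{5} (2001), 261--297.

\bibitem{GM} E.~Gobet and S.~Menozzi, \emph{Stopped diffusion processes: boundary corrections and overshoot}, Stochastic Process. Appl. \textbf{120} (2010), 130--162.

\bibitem{GK} I.~Gy\"ongy and N.~Krylov, \emph{Accelerated finite difference schemes for linear stochastic partial differential equations in the whole space}, SIAM J. Math. Anal. \textbf{42} (2010), 2275--2296.

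\bibitem{Ha} E.~J.~Hall, \emph{Higher order spatial approximations for degenerate parabolic stochastic partial differential equations}, SIAM J. Math. Anal. \textbf{45} (2013), 2071--2098.

\bibitem{JvL} A.~J.~E.~M.~Janssen and J.~S.~H.~van Leeuwaarden, \emph{Equidistant sampling for the maximum of a Brownian motion with drift on a finite horizon}, Electron. Commun. Probab. \textbf{14} (2009), 143--150.

\bibitem{KTW} H.-O.~Kreiss, V.~Thom\'ee and O.~Widlund, \emph{Smoothing of initial data and rates of convergence for parabolic difference equations}, Comm. Pure Appl. Math. \textbf{23} (1970), 241--259.

\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov and N.~N.~Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, American Mathematical Society, 1968.

\bibitem{LST} B.~Leimkuhler, A.~Sharma and M.~V.~Tretyakov, \emph{Simplest random walk for approximating Robin boundary value problems and ergodic limits of reflected diffusions}, Ann. Appl. Probab. \textbf{33} (2023), 1904--1960.

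\bibitem{LS} P.-L.~Lions and A.-S.~Sznitman, \emph{Stochastic differential equations with reflecting boundary conditions}, Comm. Pure Appl. Math. \textbf{37} (1984), 511--537.

\bibitem{MS} G.~I.~Marchuk and V.~V.~Shaidurov, \emph{Difference Methods and Their Extrapolations}, Springer, 1983.

\bibitem{Ri} L.~F.~Richardson, \emph{The approximate arithmetical solution by finite differences of physical problems involving differential equations}, Philos. Trans. Roy. Soc. London Ser. A \textbf{210} (1911), 307--357.

\bibitem{SSOH} A.~Singer, Z.~Schuss, A.~Osipov and D.~Holcman, \emph{Partially reflected diffusion}, SIAM J. Appl. Math. \textbf{68} (2008), 844--868.

\bibitem{TT} D.~Talay and L.~Tubaro, \emph{Expansion of the global error for numerical schemes solving stochastic differential equations}, Stochastic Anal. Appl. \textbf{8} (1990), 483--509.

\bibitem{VL} M.~I.~Vishik and L.~A.~Lyusternik, \emph{Regular degeneration and boundary layer for linear differential equations with small parameter}, Uspekhi Mat. Nauk \textbf{12} (1957), no.~5, 3--122.

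\end{thebibliography}

\end{document}
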